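\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{EmbProblem}{Embedding Problem}
\newtheorem*{BBProblem}{Bang-Bang Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sg}{\mathcal S}
\newcommand{\LL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\newcommand{\per}{\operatorname{per}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\gge}{\succcurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Embeddable stochastic matrices and semialgebraic sets}
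\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A stochastic matrix is embeddable if it is a transition matrix of a non-homogeneous Markov process. We show that a compact subset of $\R^k$ is an affine slice of the set of embeddable matrices of some size if and only if it is semialgebraic. One direction is a universality theorem, whose proof also shows that deciding embeddability is hard for the existential theory of the reals. The other rests on a bound, in terms of the size and the determinant alone, for the number of elementary factors of an embeddable matrix. For three states such a bound is due to Johansen and Ramsey.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $n\times n$ row stochastic matrix $P$ is called \emph{embeddable} if $P=P(0,1)$ for a continuous family $\{P(s,t):0\leq s\leq t\leq 1\}$ of nonsingular stochastic matrices with $P(t,t)=I$ and $P(r,t)=P(r,s)P(s,t)$. This paper is concerned with the following problem, which goes back to Goodman \cite{goodman}.

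\begin{EmbProblem}
Given $n$, describe the set of embeddable $n\times n$ matrices.
\end{EmbProblem}

The simplest embeddable matrices are the \emph{elementary} ones, $I+c(E_{ij}-E_{ii})$ with $i\neq j$ and $0\leq c<1$. Their products are embeddable too, and the products of a fixed number of them form a semialgebraic set. This leads to a second problem.

\begin{BBProblem}
How many elementary factors are needed to express an embeddable matrix?
\end{BBProblem}

Johansen showed that the interior points of the set of embeddable matrices are finite products of elementary matrices \cite{johansenBB}. For $n=3$, Johansen and Ramsey bounded the number of factors of every embeddable $P$ by a constant times $1+\log(1/\det P)$ \cite{johansen-ramsey}. Frydman found a $3\times 3$ matrix that needs seven factors \cite{frydman}, and Robert has recently proved that seven always suffice \cite{robert}. In particular, the embeddable $3\times3$ matrices form a semialgebraic set. Kulp, Ochanine, Richard, Robert, and Whitman solved the analogues of both problems for decreasing paths of planar polygons with at least four vertices, obtaining an effective criterion and a linear bound on the number of moves \cite{polygons}. For matrices of size $n\geq4$ we are not aware of any published bound or description; see \cite{baake-sumner} for an account of the subject.

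Our main result determines which compact shapes occur in the Embedding Problem.

\begin{theorem}[Universality Theorem]\label{mainuniversal}
A compact set $K\subseteq\R^k$ is semialgebraic if and only if there exist $n$ and an affine map $\xi\mapsto P(\xi)$ from $\R^k$ to the $n\times n$ matrices such that
\[
K=\{\xi\in\R^k: P(\xi)\text{ is embeddable}\}.
\]
The map can be chosen so that $P(K)$ is arbitrarily close to the identity.
\end{theorem}

Recall that a decision problem is $\exists\R$-hard if the solvability in real numbers of systems of polynomial equations with integer coefficients reduces to it in polynomial time. Such a problem is NP-hard.

\begin{theorem}\label{mainhard}
Embeddability of rational stochastic matrices is decidable and $\exists\R$-hard. It remains $\exists\R$-hard for matrices within any fixed distance of the identity.
\end{theorem}

Thus, unless $\mathrm P=\mathrm{NP}$, no criterion for embeddability in all sizes can be checked in polynomial time. The time-homogeneous embedding problem, which is a different question, was shown to be NP-hard by Cubitt, Eisert, and Wolf \cite{CEW}. The closest earlier hardness result in the non-homogeneous setting is combinatorial: recognizing reachability relations of temporal graphs is NP-complete \cite{EMM}. Such relations describe the positions of the zeros of embeddable matrices; cf.\ \cite{kingman-williams}.

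The semialgebraicity in Theorem \ref{mainuniversal} comes from an extension of the Johansen--Ramsey bound to any number of states. We write $\per$ for the permanent, which is at most $1$ on stochastic matrices.

\begin{theorem}[Bang-Bang Theorem]\label{mainmoves}
For every $n$ there is a constant $C_n$ such that each embeddable $n\times n$ matrix $P$ is a product of at most
\[
C_n\Big(1+\log\frac{\per P}{\det P}\Big)\leq C_n\Big(1+\log\frac1{\det P}\Big)
\]
elementary matrices. Hence, for each $\delta>0$, the embeddable $n\times n$ matrices with determinant at least $\delta$ form a semialgebraic set.
\end{theorem}

These theorems have a geometric reading, through Goodman's correspondence between Markov processes and monotone paths of simplices \cite{goodmanCIME}; see also \cite[Section 4]{polygons}. If a non-degenerate simplex $\Delta'$ is attainable from a simplex $\Delta\subseteq\R^{n-1}$ by a decreasing path, then $C_n(1+\log(\operatorname{vol}\Delta/\operatorname{vol}\Delta'))$ pull-in moves suffice. Deciding attainability is $\exists\R$-hard when the dimension is part of the input.

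Two questions are left unanswered. We do not obtain a bound independent of the determinant, as in Robert's theorem, and our constant $C_n$ is not explicit. We also do not know whether the Embedding Problem belongs to the class $\exists\R$.

Sections \ref{secwords}--\ref{secdominant} prove Theorem \ref{mainmoves}. We use the first and second order optimality conditions of control theory; Propositions \ref{germ} and \ref{nothin} adapt the idea behind Goh's condition (see \cite[Chapter 20]{AS}). The main difficulty is that the parameters of a long product may have unrelated orders of magnitude. We deal with this by passing to an infinite product over a non-archimedean field. Sections \ref{secmix} and \ref{secuniv} prove the other two theorems. They encode in one embeddable matrix a variant of nonnegative matrix factorization, a problem whose universality was proved by Shitov \cite{shitov}.

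\section{Words and paths}\label{secwords}

It will be convenient to drop the normalization of the rows. By an \emph{edge} we mean a pair $e=(i,j)$ of distinct indices. A \emph{word} is a product of matrices $I+cE_e$ with $c>0$. We call the factors \emph{letters}, and we call $c$ the \emph{size} of the letter. Let $\Sg_L$ be the set of matrices $DW$, with $D$ positive diagonal and $W$ a word of at most $L$ letters. Let $\Sg$ be the closure of $\bigcup_L\Sg_L$ in $\mathrm{GL}_n(\R)$. Diagonal conjugation takes words to words. So $\Sg_L\Sg_{L'}\subseteq\Sg_{L+L'}$, and $\Sg$ is a semigroup invariant under transposition.

By a \emph{path} we mean the solution of
\[
\frac{\partial}{\partial t}P(s,t)=P(s,t)\sum_e q_e(t)E_e,\qquad P(s,s)=I,
\]
for $s,t\in[0,T]$, where the $q_e$ are bounded, measurable, and nonnegative. We have $P(t,s)=P(s,t)^{-1}$ and $\det P(s,t)=1$. For $s\leq t$, the entries of $P(s,t)$ increase with the interval $[s,t]$. We regard a word as a path whose $m$-th letter is run during $[m-1,m]$. An edge $e$ is \emph{active} on an interval if $q_e$ has positive integral there. An interval is \emph{connected} if its active edges form a strongly connected graph on $\{1,\ldots,n\}$.

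\begin{lemma}\label{basics}
\leavevmode
\begin{enumerate}[(i)]
\item $\Sg_L$ is closed in $\mathrm{GL}_n(\R)$.
\item $\Sg$ consists of the matrices $DP(0,T)$, with $D$ positive diagonal and $P(\cdot,\cdot)$ a path.
\item A stochastic matrix is embeddable if and only if it belongs to $\Sg$. It is a product of at most $L$ elementary matrices if and only if it belongs to $\Sg_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P=DW$, where $W$ has letters $I+c_mE_{e_m}$. Then $W\geq I+\sum c_mE_{e_m}$ entrywise, $D_{ii}\leq P_{ii}$, and $\det D=\det P$. So $D$, $D^{-1}$, and $\sum c_m$ stay bounded while $P$ stays in a compact subset of $\mathrm{GL}_n(\R)$. This gives (i). Together with weak* compactness of the controls $q_e$, it also gives one inclusion in (ii). The other follows by approximating with step functions and using the Lie product formula.

Suppose that $F_1\cdots F_L$ is stochastic, with $F_m\in\Sg_1$. Let $D_m$ be the diagonal matrix of row sums of $F_{m+1}\cdots F_L$. The matrices $D_{m-1}^{-1}F_mD_m$ are elementary and have the same product. Now (iii) follows from Johansen's theorem that a nonsingular stochastic matrix is embeddable if and only if it is a limit of products of elementary matrices \cite[Theorem 1.9]{johansenCLT}.
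\end{proof}

Put $\rho(P)=\per P/\det P$. On $\Sg$ this function is continuous, at least $1$, and unchanged by diagonal factors. It satisfies $\rho(AB)\geq\rho(A)\rho(B)$. We will prove the following statement.

\begin{proposition}\label{local}
For every $n$ there exist $\delta>0$ and $L$ such that each $P\in\Sg$ with $\rho(P)\leq1+\delta$ belongs to $\Sg_L$.
\end{proposition}

Granting this, take any $P\in\Sg$ and cut its path into consecutive pieces with $\rho=1+\delta$, followed by a last piece with $\rho\leq1+\delta$. There are at most $1+\log\rho(P)/\log(1+\delta)$ pieces. Hence
\begin{equation}\label{globalbound}
P\in\Sg_{L'}\quad\text{for some }L'\leq C_n(1+\log\rho(P)).
\end{equation}
This is the bound of Theorem \ref{mainmoves}, and semialgebraicity follows from the Tarski--Seidenberg theorem.

We prove Proposition \ref{local} by induction on $n$, the case $n=1$ being trivial. Until the end of Section \ref{secdominant} we fix $n\geq2$ and assume \eqref{globalbound} for fewer states.

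\begin{lemma}\label{reducible}
There exists $N$ such that $P(s,t)\in\Sg_N$ whenever $[s,t]$ is not connected and $\rho(P(s,t))\leq2$.
\end{lemma}

\begin{proof}
After re-indexing, the path is block upper triangular on $[s,t]$. Its diagonal blocks are paths $A(\cdot,\cdot)$ and $C(\cdot,\cdot)$ with fewer states, and its corner block is
\[
\int_s^t\sum_e q_e(r)\,A(s,r)E_eC(r,t)\,dr,
\]
where $e$ runs through the edges from the first block to the second. The matrices $A(s,r)E_eC(r,t)$ form a compact set of nonzero nonnegative matrices, so they generate a closed cone. By Carath\'eodory's theorem, the corner block is a nonnegative combination of at most $n^2$ of them. Thus $P(s,t)$ is a product of at most $n^2$ letters alternating with block diagonal pieces $A(r,r')\oplus C(r,r')$. The blocks of each piece have $\rho\leq2$, and the induction hypothesis applies to them.
\end{proof}

\section{Supported matrices}

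Let $\|\cdot\|$ denote the Frobenius norm.

\begin{definition}
We call $P\in\Sg$ supported if there is a matrix $\Lambda\neq0$ such that
\begin{equation}\label{support}
\tr\Lambda(P'-P)\geq-\|P'-P\|^2\quad\text{for all }P'\in\Sg.
\end{equation}
\end{definition}

\begin{lemma}\label{tosupported}
If Proposition \ref{local} fails, then there are supported matrices $P_k\notin\Sg_k$ with $\rho(P_k)\to1$.
\end{lemma}

\begin{proof}
Choose $P\in\Sg\setminus\Sg_{k+1}$ with $\rho(P)<1+1/k$. We apply a push-out, as in \cite{polygons}: let $t\geq0$ be maximal such that $P^*=P(I-tE_{12})\in\Sg$. It exists because a negative entry appears for large $t$. Then $P^*\notin\Sg_k$, $\rho(P^*)\leq\rho(P)$, and $P^*$ is a limit of matrices $X\notin\Sg$. For $X$ close to $P^*$, let $P_k$ be a point of $\Sg$ nearest to $X$. It is supported, with $\Lambda=2(P_k-X)^{\mathsf T}$, and it tends to $P^*$ as $X$ does. Since $\Sg_k$ is closed, the lemma follows.
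\end{proof}

Let $P=DP(0,T)$ be supported. Define
\[
Z(t,s)=P(t,T)\Lambda DP(0,s),\qquad \psi_{ij}(t)=Z_{ji}(t,t).
\]
For all $r,s,t$ we have
\begin{equation}\label{transport}
Z_{ji}(t,s)=\sum_{k,l}P_{jl}(t,r)\,\psi_{kl}(r)\,P_{ki}(r,s).
\end{equation}
Computing $Z_{ji}(s,t)$ with $r=s$ and with $r=t$, we get the \emph{exchange identity}
\begin{equation}\label{exchange}
\sum_kP_{ki}(s,t)\,\psi_{kj}(s)=\sum_l\psi_{il}(t)\,P_{jl}(s,t).
\end{equation}

\begin{lemma}\label{conditions}
\leavevmode
\begin{enumerate}[(i)]
\item At each time the $\psi_{ij}$ are nonnegative and not all zero, and $\psi_{ii}=0$. Moreover, $q_e\psi_e=0$ almost everywhere.
\item Suppose that the path is a word. Let $t_1<\cdots<t_p$ be integers. For each $a$, suppose that either $i_a=j_a$ or $(i_a,j_a)$ is the edge of the letter $t_a$. Then the quadratic form
\[
\sum_{a<b}u_au_b\,P_{j_ai_b}(t_a,t_b)\,Z_{j_bi_a}(t_b,t_a)
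\]
has at most $n^2$ negative squares.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Inserting $I+uE_{ij}$ at time $t$ changes $\tr\Lambda P$ by $u\psi_{ij}(t)$. The new matrix is in $\Sg$ for $u\geq0$, and for all $u>-1$ if $i=j$. Now use \eqref{support}. For the last assertion, vary $q_e$ by the factor $1+u$ with $|u|$ small.

(ii) Insert $I+u_aE_{i_aj_a}$ at time $t_a$, for every $a$. The resulting matrix $P(u)$ is in $\Sg$ for small $u$. The polynomial $\tr\Lambda P(u)$ has no linear part, by (i), and its quadratic part is the given form. On the kernel of the linear part of $P(u)$ we have $\|P(u)-P\|^2=O(|u|^4)$. So by \eqref{support} the form is nonnegative on this subspace, which has codimension at most $n^2$.
\end{proof}

For a walk $\omega$ from $i$ to $j$ we write $\psi_\omega=\psi_{ij}$. Walks are concatenated from left to right, and they may be empty.

\begin{proposition}\label{germ}
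Along a path to a supported matrix, all sufficiently short intervals with a given endpoint $t_0$ fail to be connected.
\end{proposition}

\begin{proof}
Transposition reverses time, so we may consider intervals to the right of $t_0$. Translate time so that $t_0=0$. Put $m_e(t)=\int_0^tq_e$, and let $G$ be the set of edges with $m_e(t)>0$ for all $t>0$. Only these edges are active near $0$. Suppose, for contradiction, that $G$ is strongly connected.

For a walk $\omega$ in $G$, let $m_\omega$ be the product of the $m_e$ along $\omega$. Put $A(t)=\max_\omega\psi_\omega(0)m_\omega(t)$, which is positive. Choose $t_k\downarrow0$ such that all the limits
\[
\alpha_\omega=\lim_k\psi_\omega(0)m_\omega(t_k)/A(t_k)
\]
exist. Since $m_e(t)\to0$, we have $\alpha_\omega=0$ if $\omega$ repeats a vertex. For the same reason, if one walk properly contains another, then at most one of them has $\alpha>0$. Let $\gamma$ be a longest walk with $\alpha_\gamma>0$, and let $d$ be its length. We have $d\geq2$, because $\psi_e(0)=0$ for $e\in G$ by Lemma \ref{conditions} (i). Write $\gamma=f\beta_0$, with $f$ an edge. Choose $\tau_k$ with $m_f(\tau_k)=m_f(t_k)/2$. We may assume that the limits $\nu_e=\lim m_e(\tau_k)/m_e(t_k)$ exist.

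\emph{Claim}: $\psi_{\beta_0}(\tau_k)=o(m_f(t_k))$.

Let $B$ be the set of initial and final segments of length $d-1$ of the walks of length $d$ with $\alpha>0$. For $\beta\in B$, express $\psi_\beta(\tau_k)$ by \eqref{transport} with $r=0$, and expand $P(0,\tau_k)$ and its inverse in Peano--Baker series. After multiplying by $m_\beta(t_k)/A(t_k)$, the term of order zero tends to $\alpha_\beta=0$. The terms of order at least two involve walks longer than $d$, so their sum tends to $0$. Hence
\[
0\leq\lim_k\frac{\psi_\beta(\tau_k)m_\beta(t_k)}{A(t_k)}
=p_\beta(\nu):=\sum_e\nu_e\alpha_{e\beta}-\sum_e\nu_e\alpha_{\beta e}.
\]
Using $t_k$ in place of $\tau_k$ we get $p_\beta(\one)\geq0$. The sum of $p_\beta(\one)$ over $B$ is zero. Therefore $\sum_e\alpha_{e\beta}=\sum_e\alpha_{\beta e}$ for every walk $\beta$ of length $d-1$. It follows that, when the walks of length $d$ are weighted by $\alpha$, the edges in any two consecutive positions have the same distribution. So the first and last edges do too, which says that $\sum_{\beta\in B}p_\beta(\nu)=0$. Thus $p_{\beta_0}(\nu)=0$, and the claim follows since $\alpha_\gamma>0$.

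Write $t=t_k$, $\tau=\tau_k$, $h=m_f(t)$, and $f=(i,j)$. Let $l$ be the last vertex of $\gamma$, so $l\neq i,j$. Define a path $\tilde P$ by replacing $q_f$ with $0$ on $[0,\tau]$ and with $2q_f$ on $[\tau,t]$. By Duhamel's formula,
\[
\tilde P(0,\tau)=P(0,\tau)-\tfrac h2E_f+o(h),\qquad
\tilde P(\tau,t)=P(\tau,t)+\tfrac h2E_f+o(h),
\]
and $\tilde P(0,t)=P(0,t)+o(h)$. This modification changes $\tr\Lambda P$ by $o(h^2)$. Indeed, the first order term vanishes because $q_f\psi_f=0$, and the remainder is $O(h^2)$ times the supremum of $P_{ji}(r',r)$ for $0\leq r'\leq r\leq t$.

Now fix $\eta>0$ and insert the letter $I+\eta hE_{jl}$ at time $\tau$. This changes $\tr\Lambda P$ further by
\[
\eta h\,\big[\tilde P(\tau,t)Z(t,0)\tilde P(0,\tau)\big]_{lj}
=\eta h\Big(\psi_{\beta_0}(\tau)-\frac h2\psi_\gamma(0)+o(h)\Big).
\]
The whole matrix has moved by at most $C\eta h+o(h)$, with $C$ independent of $\eta$. By the claim and \eqref{support}, $\eta\psi_\gamma(0)/2\leq C^2\eta^2$. This is false for small $\eta$.
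\end{proof}

By compactness, the time interval of such a path can be cut into finitely many intervals that are not connected. Lemma \ref{reducible} then gives the following.

\begin{corollary}\label{finite}
A supported matrix with $\rho\leq2$ belongs to $\Sg_L$ for some $L$.
\end{corollary}

\section{An infinite word}\label{secinfinite}

In this section and the next we assume that Proposition \ref{local} fails. By Lemma \ref{tosupported} and Corollary \ref{finite}, there are supported matrices $D_kW_k$, where $W_k$ is a word with more than $k$ letters, $\rho(W_k)\to1$, and $\rho(W_k)\leq2$. We take each $W_k$ as short as possible. By Lemma \ref{reducible}, any $N+1$ consecutive letters form a connected interval. If some letters of $W_k$, in whatever order they occur, have edges forming a cycle, then the product of their sizes is at most $\per W_k-1$, which tends to $0$.

We want to pass to a limit around a typical position. Marking a position in $W_k$ as $0$ gives a sequence $(e_m,c_m)_{m\in\Z}$ of edges and sizes, padded beyond its ends with a fixed letter. Its \emph{type} records the edges $e_m$ and the truth values of all the inequalities $\prod c_m^{z_m}\leq r$. Here $(z_m)$ is a finitely supported integer vector and $r$ is a positive integer. Types lie in a compact metrizable product space, on which the shift acts.

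Choose the mark uniformly at random, and let $\nu$ be a weak limit point of the resulting distributions of types. It is shift invariant. By the Poincar\'e recurrence theorem, the orbit of $\nu$-almost every type visits a given Borel set either never, or at times unbounded in both directions. Fix a type in the support of $\nu$ that has this property for the finitely many Borel sets used below. It is a limit of types of marked words $W_k$, with $k\to\infty$ and with marks whose distance from both ends tends to infinity.

Take the ultraproduct of these marked words along a free ultrafilter. We obtain a word $(e_m,c_m)_{m\in\Z}$ with sizes in a real closed field $\F\supset\R$, and matrices $P(s,t)$ and $Z(t,s)$ over $\F$, for $s,t\in\Z$. They have the following properties.
\begin{enumerate}[(W1)]
\item The set $G$ of edges that occur is strongly connected. Each of them occurs at positions unbounded in both directions.
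\item The product of the sizes of letters whose edges form a cycle is infinitesimal.
\item Formulas \eqref{transport} and \eqref{exchange}, the first sentence of Lemma \ref{conditions} (i), and Lemma \ref{conditions} (ii) hold at integer times.
\item Each of the properties of a position considered in Lemmas \ref{records} and \ref{tie} holds either nowhere or at positions unbounded in both directions.
\end{enumerate}
The properties in (W4) are expressed by countably many comparisons of monomials in the sizes, so they do define Borel sets of types. Observe that the whole setting is invariant under transposition, which reverses time and the edges.

Let $O$ be a convex subring of $\F$ containing $\R$. The smallest one is the ring $O_0$ of finite elements. For $b>0$, we write $a\lle b$ if $a/b\in O$, and $a\prec b$ if $a/b$ is in the maximal ideal of $O$. We write $a\asymp b$ if $a/b$ is a unit of $O$. Relative to $O$, we call an edge $e\in G$
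\begin{itemize}
\item \emph{non-increasing} if, for every size $c$ of a letter with edge $e$, there are letters with edge $e$ and size $\gge c$ at arbitrarily negative positions;
\item \emph{steady} if, in addition, one of its letters has a size $c_e^*$ that is $\gge$ all the others;
\item \emph{thin} if the product of the sizes of any letters forming a closed walk through $e$ is $\prec1$.
\end{itemize}

A letter is a \emph{left record} if it is larger than all earlier letters with the same edge. It is a \emph{right record} if it is larger than all later ones. An edge is \emph{rising} if it has a left record, and \emph{falling} if it has a right record. By (W4), records of a given edge and kind, if they exist, occur at positions unbounded in both directions. In particular, no edge is both rising and falling. For a rising or falling edge $e$, let $O_e$ be the ring of all $x$ such that $|x|\leq ry^r$ for some positive integer $r$ and some ratio $y$ of the sizes of two records of $e$. Let $\mathcal O$ be the finite set consisting of $O_0$ and the rings $O_e$. It is totally ordered by inclusion.

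\begin{lemma}\label{records}
Let $O\in\mathcal O$.
\begin{enumerate}[(i)]
\item An edge $e$ is non-increasing if it is not rising, or if it is rising and $O_e\subseteq O$.
\item If $f$ is falling and steady, then $O_f\subseteq O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the first case, every letter is preceded by one at least as large. In the second, every letter is at most as large as some record, and the ratios of records are units of $O$.

(ii) All sufficiently early records of $f$ have size $\asymp c_f^*$. So the property of being a record of $f$ whose ratio to the next record is outside $O$ fails at all sufficiently negative positions. By (W4), it fails everywhere.
\end{proof}

\begin{lemma}\label{tie}
Suppose that $e$ is rising, $f$ is falling, and $O_e=O_f=O\neq O_0$. Then $e$ or $f$ is thin relative to $O$.
\end{lemma}

\begin{proof}
Let $M_e(m)$ be the largest size of a letter with edge $e$ at a position $\leq m$. Let $M_f(m)$ be the largest size of a letter with edge $f$ at a position $\geq m$. These are sizes of records.

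Suppose that no element of $O$ bounds all the ratios $M_e(m)/M_e(0)$ with $m>0$. In a closed walk through $e$, replace the letter with edge $e$ by one of size $M_e(m)$. The product of the sizes is still at most $1$, by (W2). The replaced size was $\lle M_e(0)$, so the original product is $\prec1$. Thus $e$ is thin. Similarly, $f$ is thin unless the ratios $M_f(m)/M_f(0)$ with $m<0$ are bounded by an element of $O$.

It remains to rule out that an infinite $h\in O$ bounds both families. In that case, define
\[
d_e(m)=\sup_{m'>m}\operatorname{st}\frac{\log(M_e(m')/M_e(m))}{\log h},\qquad
d_f(m)=\sup_{m'<m}\operatorname{st}\frac{\log(M_f(m')/M_f(m))}{\log h},
\]
where $\operatorname{st}$ is the standard part, with values in $[0,\infty]$. The function $d_e$ decreases to $0$ as $m\to\infty$. It is not identically zero, because $h\in O_e$. Likewise, $d_f$ is not identically zero and decreases to $0$ as $m\to-\infty$. Consider the following property of $m$: there exists $m'<m$ such that
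\[
M_f(m')/M_f(m)\geq M_e(m'')/M_e(m)\quad\text{for all }m''>m.
\]
It holds for all large $m$ and fails for all sufficiently negative $m$. This contradicts (W4).
\end{proof}

\section{Dominant edges}\label{secdominant}

We fix a convex subring $O$, and all walks are taken in $G$. For an interval $J=[s,t]$, let $\mu_e(J)$ be the largest size of a letter with edge $e$ among the letters $s+1,\ldots,t$, or $0$ if there is none. Let $\mu_\omega(J)$ be the product of these numbers along the walk $\omega$. By (W2), erasing a cycle from $\omega$ does not decrease $\mu_\omega$. Each nonzero $(i,j)$ entry of $P(s,t)$ or of its inverse is a finite sum of signed products of sizes along walks. So it is $\lle\mu_\omega([s,t])$ for some walk $\omega$ from $i$ to $j$.

We call $[s,t]$ \emph{full} if $P_{ij}(s,t)\gge\prod_{e\in\omega}c_e^*$ for every walk $\omega$ of steady edges from $i$ to $j$. For each $t$, the interval $[s,t]$ is full when $s$ is sufficiently negative. Indeed, it is enough that it contain $n$ disjoint intervals, each having a letter of size $\asymp c_e^*$ for every steady edge $e$.

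A \emph{window} is a finite interval that contains $0$ and on which all edges of $G$ occur. For a window $J$, put
\[
a_\omega(J)=\psi_\omega(0)\mu_\omega(J),\qquad A(J)=\max_\omega a_\omega(J)>0 .
\]
By \eqref{transport}, $\psi_\omega(t)\mu_\omega(J)\lle A(J)$ for all $t\in J$. We say that $\omega$ is \emph{heavy at $(t,J)$} if the two sides are $\asymp$. Again by \eqref{transport}, a walk that is heavy at $(t,J)$ is a sub-walk of one that is heavy at $(0,J)$.

\begin{definition}
A walk $\omega$ is dominant if for every window $J$ there is a window $J'$ with $A(J)\lle a_\omega(J')$. An edge is dominant if it lies on a dominant walk.
\end{definition}

Dominant edges exist, since some walk without repeated vertices attains $A(J)$ along an exhausting sequence of windows. An edge that is dominant relative to $O$ is dominant relative to any larger ring. Erasing cycles before and after one occurrence of a given edge reduces the walks through it to finitely many. Hence there is a window $J_0$ such that
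\begin{equation}\label{onlydominant}
\text{if }A(J)\gge A(J_0),\text{ then walks heavy at }(t,J)\text{ use only dominant edges.}
\end{equation}

The next proposition uses only the exchange identity and the signs of the $\psi_{ij}$.

\begin{proposition}\label{steady}
If all dominant edges are non-increasing, then they are all steady.
\end{proposition}

\begin{proof}
Call an edge \emph{decaying} if it is dominant and not steady, and suppose that such an edge exists. By the hypothesis, we can choose windows $J_k=[s_k,0]$, $k\geq1$, such that:
\begin{itemize}
\item $A(J_1)\gge A(J_0)$, and each $[s_{k+1},s_k]$ is full;
\item $\mu_e(J_k)\asymp c_e^*$ for steady $e$;
\item $\mu_e(J_k)\prec\mu_e(J_{k+1})$ for decaying $e$.
\end{itemize}
Let $g(\omega)$ be the list of the decaying edges of $\omega$, in order. A closed walk through a decaying edge has $\mu(J_{k+1})\leq1$, and so $\mu(J_k)\prec1$. Thus the list of a heavy walk has no repetitions. After passing to a subsequence, the set $\LL$ of lists of the walks heavy at $(0,J_k)$ does not depend on $k$. Comparing heavy walks for $J_k$ and $J_{k+1}$ that have the same list, we get
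\begin{equation}\label{growth}
\frac{A(J_{k+1})}{A(J_k)}\asymp\prod_{e\in g}\frac{\mu_e(J_{k+1})}{\mu_e(J_k)}\quad\text{for all }g\in\LL.
\end{equation}
Consequently, the edges of one list in $\LL$ never form a proper subset of the edges of another. Also, the empty list is not in $\LL$. For otherwise $A(J_k)\asymp A(J_1)$ for all $k$, whereas a dominant walk through a decaying edge has $a_\omega(J_k)\succ A(J_1)$ for large $k$. Since heavy walks extend to walks heavy at time $0$, we deduce:
\begin{equation}\label{maximal}
\text{if the list of a heavy walk contains some }g\in\LL,\text{ then it equals }g.
\end{equation}

Put $J=J_1$, $J'=J_2$, and $s=s_2$. For a decaying edge $e$, let $\tau(e)$ be the last position in $J$ of a letter with edge $e$ and size $\asymp\mu_e(J)$.

\emph{Claim}: Let $g\in\LL$ have first edge $f$. Then $\LL$ contains a list obtained from $g$ by deleting $f$ and appending one or more edges $e$, all with $\tau(e)>\tau(f)$.

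Let $f=(i,j)$ and $t=\tau(f)-1$. Choose a walk $uf\beta$ that is heavy at $(0,J')$ and has list $g$, where $u$ consists of steady edges. Apply \eqref{exchange} on $[s,0]$ to the endpoints of this walk. All terms are nonnegative, and the right side is at least $\psi_{uf\beta}(0)$. So some walk $u'uf\beta$ is heavy at $(s,J')$. By \eqref{maximal}, $u'$ consists of steady edges.

Next apply \eqref{exchange} on $[s,t]$ to the endpoints of $f\beta$. Since $[s,t]$ is full, the left side is $\gge\mu_{u'u}(J')\psi_{u'uf\beta}(s)$. So some walk $f\beta\beta'$ is heavy at $(t,J')$. Its list is $g$, by \eqref{maximal}, and hence it is also heavy at $(t,J)$, by \eqref{growth}. Let $l$ be its last vertex. We have $l\neq i$, since $\psi_{ii}=0$.

Finally, apply \eqref{exchange} on $[t,0]$ to the pair $(j,l)$. The left side is at least $P_{ij}(t,0)\psi_{il}(t)$, which is $\gge\mu_f(J)\psi_{il}(t)$. The letter $t+1$ has edge $(i,j)$ and $l\neq i$, so $P(t,0)$ and $P(t+1,0)$ have the same row $l$. Thus there is a walk $\beta''$ starting at $l$ such that
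\[
\psi_{\beta\beta'\beta''}(0)\,\mu_{\beta\beta'}(J)\,\mu_{\beta''}([t+1,0])\gge A(J).
\]
It follows that $\beta\beta'\beta''$ is heavy at $(0,J)$, and that $\mu_e([t+1,0])\asymp\mu_e(J)$ for every edge $e$ of $\beta''$. The decaying edges of $\beta''$ therefore have $\tau(e)>\tau(f)$. There is at least one, since $g$ with $f$ deleted is not in $\LL$. This proves the claim.

Apply the claim repeatedly, starting from any list in $\LL$. Every edge that appears eventually comes first and is replaced by edges with larger $\tau$. This is impossible for an edge with the largest $\tau$ among those that appear.
\end{proof}

\begin{proposition}\label{nothin}
If all dominant edges are steady, then no dominant edge is thin.
\end{proposition}

\begin{proof}
Suppose that $e=(i,j)$ is thin and lies on the dominant walk $\omega$. Put $c=c_e^*$, and let $A$ be the product of $\psi_\omega(0)$ and the numbers $c^*$ along $\omega$. Then $A(J)\asymp A$ for all large windows $J$. Define
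\[
z(t,s)=cZ_{ji}(t,s)/A.
\]
By \eqref{transport} with $r=0$, we have $z(t,s)\lle1$ and $Z_{jj}(t,s)\lle A$ for all $s,t$. The same formula shows that the kernel $z$ has rank at most $n$. For $s\leq t$, we have $P_{jj}(s,t)\asymp1$ by (W2), and $cP_{ji}(s,t)\prec1$ because $e$ is thin.

\emph{Claim 1}: There exists $T\leq0$ such that $z(b,a)\prec1$ whenever $a<b\leq T$ and $e_a=e$.

Otherwise we can find $a_1<b_1<\cdots<a_K<b_K$, with $K=n^2+1$, such that $e_{a_p}=e$ and $z(b_p,a_p)\asymp1$. Consider the form of Lemma \ref{conditions} (ii), with the pair $(i,j)$ at the times $a_p$ and the pair $(j,j)$ at the times $b_p$. Scale the variables at the times $a_p$ by $c$, and divide the form by $A$. Its coefficients are then
\[
\begin{array}{ll}
cP_{ji}(a_p,a_q)\,z(a_q,a_p)\prec1 &\text{for }a_p<a_q,\\[2pt]
cP_{ji}(b_p,a_q)\,Z_{jj}(a_q,b_p)/A\prec1 &\text{for }b_p<a_q,\\[2pt]
P_{jj}(a_p,b_q)\,z(b_q,a_p)\lle1 &\text{for }a_p<b_q,\\[2pt]
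P_{jj}(b_p,b_q)\,Z_{jj}(b_q,b_p)/A\lle1 &\text{for }b_p<b_q.
\end{array}
\]
Over the ordered residue field of $O$, its matrix is $\left(\begin{smallmatrix}0&B\\B^{\mathsf T}&*\end{smallmatrix}\right)$, where $B$ is triangular with nonzero diagonal. Such a matrix has $K$ negative squares. A negative definite subspace lifts to one over $\F$, contradicting Lemma \ref{conditions} (ii).

\emph{Claim 2}: For every $a\leq0$ there exists $b<a$ with $z(b,a)\asymp1$.

Choose $b<t<a$ such that $[b,t]$ and $[t,a]$ are full, and let $J$ be a large window. By \eqref{exchange} on $[t,0]$, some walk $u\omega$ is heavy at $(t,J)$. It passes through $e$, and its edges are steady by \eqref{onlydominant}. Say that it goes from $k$ to $l$. With $r=t$, all terms of \eqref{transport} are nonnegative, so
\[
Z_{ji}(b,a)\geq P_{jl}(b,t)\,\psi_{kl}(t)\,P_{ki}(t,a)\gge A/c.
\]

By Claim 2, we can choose $T\geq a_1>b_1>\cdots>a_{n+1}>b_{n+1}$ with $e_{a_p}=e$ and $z(b_p,a_p)\asymp1$. By Claim 1, $z(b_q,a_p)\prec1$ for $q<p$. So the matrix $(z(b_q,a_p))_{p,q}$ is invertible over the residue field. This contradicts that $z$ has rank at most $n$.
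\end{proof}

\begin{proof}[Proof of Proposition \ref{local} and Theorem \ref{mainmoves}]
Call a ring $O\in\mathcal O$ \emph{admissible} if $O_e\subseteq O$ for all rising edges $e$ that are dominant relative to $O$, or if the same holds for all such falling edges. The largest ring in $\mathcal O$ is admissible. Let $O$ be the smallest admissible ring. Transposing if necessary, we may assume that the first alternative holds. By Lemma \ref{records} (i) and Proposition \ref{steady}, all dominant edges are steady. By Lemma \ref{records} (ii), the second alternative holds as well.

If $O=O_0$, then every edge is thin by (W2), contradicting Proposition \ref{nothin}. Otherwise, let $O'$ be the predecessor of $O$ in $\mathcal O$. It is not admissible. So there are a rising edge $e$ and a falling edge $f$, dominant relative to $O'$, with $O_e\not\subseteq O'$ and $O_f\not\subseteq O'$. Both are dominant relative to $O$, whence $O_e=O_f=O$. By Lemma \ref{tie}, one of them is thin, again contradicting Proposition \ref{nothin}.

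Thus Proposition \ref{local} holds. Theorem \ref{mainmoves} follows as explained in Section \ref{secwords}.
\end{proof}

\section{Mixtures}\label{secmix}

We now turn to universality. Fix finite sets $R$, $S$, $M$, and nonempty subsets $R_m\subseteq R$ and $S_m\subseteq S$ for each $m\in M$.

\begin{definition}
An $R\times S$ matrix $C$ is a mixture if $C=\sum_{m\in M}x_my_m^{\mathsf T}$, where $x_m$ and $y_m$ are probability vectors supported in $R_m$ and $S_m$ respectively.
\end{definition}

Let $U$ be the $R\times M$ matrix whose $m$-th column is the indicator of $R_m$. Let $V$ be the $M\times S$ matrix whose $m$-th row is the indicator of $S_m$. Put $u_m=|R_m|-1$ and $v_m=|S_m|-1$, and fix $\theta>0$. On the set of states $\{w\}\sqcup R\sqcup M\sqcup S\sqcup\{z\}$, define
\[
\hat P(C)=\begin{pmatrix}
1&\one^{\mathsf T}&u^{\mathsf T}&0&0\\
0&I&U&C&0\\
0&0&I&V&v\\
0&0&0&I&\one\\
\theta&0&0&0&1
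\end{pmatrix}.
\]
The edge $(z,w)$ will act as a clock: the zeros of this matrix force the edges from $w$ to $R$ to be used before it, and the edges from $S$ to $z$ after it.

\begin{proposition}\label{gadget}
Suppose that the entries of $C$ add up to $|M|$. Then $\hat P(C)\in\Sg$ if and only if $C$ is a mixture.
\end{proposition}

\begin{proof}
Suppose that $C$ is a mixture. Write $C=XY$, where $X$ has columns $x_m$ and $Y$ has rows $y_m^{\mathsf T}$. Then
\[
\hat P(C)=
\begin{pmatrix}
1&\one^{\mathsf T}&0&0&0\\
0&I&X&0&0\\
0&0&I&V-Y&0\\
0&0&0&I&0\\
\theta&0&0&0&1
\end{pmatrix}
\begin{pmatrix}
1&0&0&0&0\\
0&I&U-X&0&0\\
0&0&I&Y&0\\
0&0&0&I&\one\\
0&0&0&0&1
\end{pmatrix}.
\]
Both factors are words, with one letter for each positive off-diagonal entry. For the first, take the letters in the order $M\to S$, $R\to M$, $w\to R$, $z\to w$. For the second, take them in the order $S\to z$, $M\to S$, $R\to M$. In these orders no letter starts where an earlier one ends, so no further entries are created.

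Conversely, suppose that $\hat P(C)=DP(0,T)$. Every cycle in the graph of $\hat P(C)$ uses the edge $(z,w)$, and the entries of $C$ occur only on the cycles $w\to r\to s\to z\to w$. So $\det\hat P(C)$ depends only on the sum of the entries of $C$. It equals $1$, since this is its value on mixtures. As $D_{ii}\leq1$, we get $D=I$.

Choose $\tau$ with $P_{zw}(0,\tau)=\theta/2$, and put $A=P(0,\tau)$ and $B=P(\tau,T)$. Both lie between $I$ and $\hat P(C)=AB$, entrywise. Let $(i,j)$ join two consecutive groups in the cyclic order $w,R,M,S,z$. No third state $k$ has $\hat P_{ik}>0$ and $\hat P_{kj}>0$. Hence $\hat P_{ij}=A_{ij}+B_{ij}$. In particular, $B_{zw}=\theta/2$. For $r\in R$ and $s\in S$ we have
\[
A_{zw}B_{wr}\leq\hat P_{zr}=0,\qquad A_{sz}B_{zw}\leq\hat P_{sw}=0.
\]
Therefore $A_{wr}=1$ and $B_{sz}=1$.

Let $X$ be the $R\times M$ block of $A$, and let $Y$ be the $M\times S$ block of $B$. Then $0\leq X\leq U$ and $0\leq Y\leq V$. The $(w,M)$, $(M,z)$, and $(R,S)$ blocks of $AB$ give
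\[
u^{\mathsf T}\geq\one^{\mathsf T}(U-X),\qquad v\geq(V-Y)\one,\qquad C\geq XY.
\]
So each column of $X$ and each row of $Y$ has sum at least $1$, and the entries of $XY$ add up to at least $|M|$. Since those of $C$ add up to $|M|$, all these inequalities are equalities. Thus $C=XY$ is a mixture.
\end{proof}

Next we use mixtures to prescribe sums of entries of a single matrix of rank one. Let $\Pi_1,\ldots,\Pi_q$ be a partition of a finite product set $R_0\times S_0$. We call a vector $b\in\R^q$ with sum $1$ \emph{realizable} if there are probability vectors $x$ on $R_0$ and $y$ on $S_0$ such that
\[
\sum_{(r,s)\in\Pi_k}x_ry_s=b_k\quad\text{for all }k.
\]

\begin{lemma}\label{partition}
There are data $R,S,M,R_m,S_m$ and an affine map $b\mapsto C(b)$ such that $C(b)$ is a mixture if and only if $b$ is realizable. The row sums of $C(b)$ are independent of $b$, and they add up to $|M|$.
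\end{lemma}

\begin{proof}
Take $R=R_0\sqcup\{*\}$ and $S=S_0\sqcup\{1,\ldots,q\}$. The pairs $(R_m,S_m)$ are the following:
\begin{enumerate}[(a)]
\item the pair $(R_0,S_0)$;
\item the pair $(\{r\},\{s,k\})$, for each $k$ and each $(r,s)\in\Pi_k$;
\item the pair $(\{r,*\},\{k\})$, for each $k$ and each $r\in R_0$.
\end{enumerate}
Let $C(b)$ have all entries equal to $1$ in the rows $R_0$. In the row $*$, let it have the entry $b_k$ in column $k$, and zeros elsewhere. The assertion about row sums is clear.

Suppose that the term (a) is $xy^{\mathsf T}$. To obtain the entry $1$ at $(r,s)\in\Pi_k$, the corresponding term (b) must put $1-x_ry_s$ there, and $x_ry_s$ at $(r,k)$. To obtain the entry $1$ at $(r,k)$, the term (c) must then put $\sum_{s:(r,s)\in\Pi_k}x_ry_s$ at $(*,k)$. These choices are always possible, as all the numbers involved lie in $[0,1]$. The resulting entry at $(*,k)$ is the sum of $x_ry_s$ over $\Pi_k$.
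\end{proof}

\section{Universality}\label{secuniv}

By a \emph{system} we mean finitely many equations in variables $\xi_1,\ldots,\xi_N\in[0,1]$, each of which is either linear or of the form $\xi_a\xi_b=\xi_c$.

\begin{lemma}\label{systems}
Given a system and $0\leq k\leq N$, there are a partition and an affine map $b$ on $\R^k$, whose values have sum $1$, such that $b(\zeta)$ is realizable if and only if $\zeta$ is the vector of the first $k$ coordinates of a solution.
\end{lemma}

\begin{proof}
Call $\xi_a$ and $\bar\xi_a=1-\xi_a$ \emph{literals}. Every nontrivial linear equation can be rewritten as $\sum p_\ell L_\ell=p$, with literals $L_\ell$ and $0<p_\ell\leq1$. Let $R_0$ consist of the literals and three further indices $0,1,\infty$. Let $S_0$ consist of $0$, $\infty$, and the columns introduced below. Put $\eta=1/(|R_0|+|S_0|)$ and write $x_L=\eta\,v(L)$. We list the classes of the partition, together with their prescribed sums.

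\begin{enumerate}
\item The classes $\{(0,0)\}$, $\{(0,s):s\neq0\}$, and $\{(1,0)\}$ have sums $\eta^2$, $\eta-\eta^2$, and $\eta^2$. They force $x_0=y_0=x_1=\eta$.

\item By a \emph{constant column} of value $p\in(0,1]$ we mean a new column $s$, together with the class $\{(1,s)\}$ of sum $\eta^2p$. This forces $y_s=\eta p$.

\item To impose $\sum p_\ell v(L_\ell)=p$, add constant columns $s_\ell$ of values $p_\ell$, and the class of the cells $(L_\ell,s_\ell)$, with sum $\eta^2p$. In this way we impose the linear equations of the system, the equations $v(\xi_a)+v(\bar\xi_a)=1$ for all $a$, and the equations $v(\xi_a)=\zeta_a$ for $a\leq k$.

\item For an equation $\xi_a\xi_b=\xi_c$, add a column $s$ and two constant columns $s',s''$ of value $1$. Add the classes $\{(1,s),(\bar\xi_b,s')\}$ and $\{(\xi_a,s),(\bar\xi_c,s'')\}$, each with sum $\eta^2$. The first forces $y_s=\eta\,v(\xi_b)$. The second then says that $v(\xi_a)v(\xi_b)=v(\xi_c)$.

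\item The remaining cells form one class, whose sum is chosen to make the total $1$.
\end{enumerate}

A realization thus gives the solution $v(\xi_1),\ldots,v(\xi_N)$. Conversely, a solution determines all the coordinates of $x$ and $y$ other than $x_\infty$ and $y_\infty$, and these coordinates lie in $[0,\eta]$. So we can choose $x_\infty$ and $y_\infty$ to obtain probability vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainuniversal}]
Suppose that $K$ is a compact slice. Then $\det P(\xi)\geq\delta$ on $K$ for some $\delta>0$. So $K$ is the preimage under an affine map of the semialgebraic set in Theorem \ref{mainmoves}.

Conversely, let $K$ be compact and semialgebraic. It is a finite union of sets $\{g_{l1}\geq0,\ldots,g_{lr}\geq0\}$, with polynomials $g_{lj}$ \cite[Theorem 2.7.2]{BCR}. Hence $K$ is the projection of the zero set of
\[
\prod_l\sum_j\big(g_{lj}(\xi)-t_{lj}\big)^2
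\]
in a suitable box, on which $t_{lj}\geq0$. Rescale the box to a unit cube, and introduce a variable for each monomial and each of its divisors. Then $K$ becomes, up to an affine change of coordinates, the projection of the solution set of a system. By Lemmas \ref{systems} and \ref{partition} and Proposition \ref{gadget}, there is an affine map $\xi\mapsto C(\xi)$, with constant row sums, such that $\hat P(C(\xi))\in\Sg$ exactly when $\xi\in K$.

Take $\theta=\varepsilon^5$, and let $D$ be the diagonal matrix with entries $1,\varepsilon,\varepsilon^2,\varepsilon^3,\varepsilon^4$ on $w,R,M,S,z$ respectively. For $\xi\in K$, the off-diagonal entries of $D^{-1}\hat P(C(\xi))D$ are $O(\varepsilon)$. The row sums of this matrix are positive and independent of $\xi$. Dividing the rows by them gives an affine map $\xi\mapsto P(\xi)$. By Lemma \ref{basics} (iii), $P(\xi)$ is embeddable exactly when $\xi\in K$.
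\end{proof}

\begin{proof}[Proof of Theorem \ref{mainhard}]
It is $\exists\R$-complete to decide whether equations of the forms $x=1$, $x+y=z$, and $xy=1$ have a common solution with all variables in $[1/2,2]$ \cite{AAM}. After rescaling, and adding one variable for each product, these equations form a system with rational coefficients. Apply the preceding construction with $k=0$ and a small rational $\varepsilon$. It produces, in polynomial time, a rational matrix with row sums $1$ that is as close to $I$ as required, and that is embeddable if and only if the system has a solution. If this matrix has a negative entry, replace it by $(1-\varepsilon)I+\varepsilon\Gamma$, where $\Gamma$ is a cyclic $3\times3$ permutation matrix. The latter is not in $\Sg$, since its determinant exceeds the product of its diagonal entries.

Let us finally describe how to decide whether a rational stochastic matrix $P$ is embeddable.
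\begin{enumerate}
\item If $\det P\leq0$, then it is not. Otherwise put $\delta=\det P$.
\item For $L=1,2,\ldots$, use Tarski's algorithm to test whether every product of $L+1$ elementary matrices with determinant at least $\delta$ is a product of $L$ of them. By Theorem \ref{mainmoves}, the test succeeds for some $L$.
\item For this $L$, induction shows that every finite product with determinant at least $\delta$ is a product of $L$ elementary matrices. So by Theorem \ref{mainmoves}, $P$ is embeddable if and only if it is such a product. One more use of Tarski's algorithm decides this.\qedhere
\end{enumerate}
\end{proof}

\end{document}
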